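# The SU(∞)-Toda boundary value problem on the sphere, by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Liu solved a degenerate boundary value problem for $(e^w)_{tt}+\Delta w=2$ on $(0,\frac12]\times S^2$ using Onofri-type inequalities and entropy decay. We give a short proof of their theorem. Reflection in circles shows that an explicit Lipschitz-type constant of $w(t,\cdot)$ obeys a maximum principle. This one estimate gives existence and both asymptotic regimes at once. We also recover their refined estimates, with the convergence exponent $1/22$ improved to $1$.

## 1. Introduction

Let $S^2\subset\mathbb R^3$ be the unit sphere, with gradient $\nabla$, Laplacian $\Delta$ and average $\oint$. We write $w(t)=w(t,\cdot)$. Given $T>0$ and $\psi\in C^{2,\alpha}(S^2)$, $0<\alpha<1$, consider the problem

$$(e^w)_{tt}+\Delta w=2\quad\text{on }(0,T)\times S^2,\tag{1}$$

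$$w(T)=\psi,\qquad \lim_{t\to0}\oint e^{w(t)}=0.\tag{2}$$

Solutions are classical: $C^2$ in the interior and continuous up to $t=T$. Averaging (1) gives

$$\oint e^{w(t)}=m(t):=t(t+b),\qquad b:=\frac1T\oint e^\psi-T.\tag{3}$$

So $b\ge0$ is necessary for solvability.

### Previous results

Li and Liu [LL] solved the analogous problem over surfaces of positive genus. The sphere, where there is "no apparent maximum principle", was treated by Chang and Liu [CL]. They take $T=\frac12$ and use the variable $\xi=\frac12-t$.

Their main theorem [CL, Theorem 1.1] says that there is a unique solution whenever $b\geq 0$, with $w=2\log t+O(1)$ if $b=0$ and $w=\log t+O(1)$ if $b>0$. Their Theorems 1.2 and 1.3 refine these asymptotics, and they use them to construct anti-self-dual Poincaré–Einstein metrics.

To my knowledge theirs is the only previous proof. For $b=0$ it uses:

- the Onofri inequality, its improvement by Chang and Yang, and conformal balancing;
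- two coercivity estimates for an entropy deficit;
- Moser and De Giorgi iterations for the upper and lower bounds;
- a linear theory in weighted Hölder spaces on an infinite cylinder.

The case $b>0$ has its own a priori estimate and its own existence proof.

### Results

For a function $\zeta$ on $S^2$ put

$$[\zeta]=\sup_{x\ne y}\frac{4\sinh\big(\frac14(\zeta(x)-\zeta(y))\big)}{|x-y|},$$

where $|x-y|$ is the distance in $\mathbb R^3$. We have $|x-y|\le2$, spherical distance is at most $\frac\pi2|x-y|$, and $r^{-1}\sinh r$ increases from $1$ on $(0,\infty)$. Hence

$$\operatorname{osc}\zeta\le2[\zeta],\qquad[\zeta]\le2\sinh\|\nabla\zeta\|_\infty.\tag{4}$$

**Theorem 1.** *If $b\ge0$, then (1)–(2) has exactly one solution. It is smooth in the interior and $C^{2,\alpha}$ up to $t=T$. For $0<t\le T$,*

$$[w(t)]\le[\psi],\qquad\big|w-\log\big(t(t+b)\big)\big|\le2[\psi].\tag{5}$$

For $T=\frac12$ this is the main theorem of [CL], with an explicit $O(1)$ term. Its proof occupies Sections 2 and 3.

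For $a\in\mathbb R^3$ let $\ell_a(x)=-2\log\big(\sqrt{1+|a|^2}-a\cdot x\big)$.

**Theorem 2.** *Let $T=\frac12$, $b\ge0$ and $|\psi|\le M$. The solution has the following properties, where $j,k\ge0$ are arbitrary integers.*

*(a) We have $|w-\log(t(t+b))|\le C(M)$ and $\|w\|_{C^{2,\alpha}([\frac16,\frac12]\times S^2)}\le C(\alpha,\|\psi\|_{C^{2,\alpha}})$.*

*(b) If $b>0$, then $w-\log t$ extends to a function in $C^{2,\alpha}([0,\frac12]\times S^2)\cap C^\infty([0,\frac12)\times S^2)$, and*

$$|\partial_t^j\nabla^k(w-\log t)|\le C(j,k,M,b)\qquad(0<t\le\tfrac14).$$

*(c) If $b=0$, there is a unique $a\in\mathbb R^3$ such that $w-2\log t\to\ell_a$ uniformly as $t\to0$, and*

$$|\partial_t^j\nabla^k(w-2\log t-\ell_a)|\le C(j,k,M)\,t^{1-j}\qquad(0<t\le\tfrac14).$$

This contains Theorems 1.2 and 1.3 of [CL], including the dependence of the constants. In (c) they have $t^{1/22-j}$ in place of $t^{1-j}$.

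### What is new and what is borrowed

The new ingredient is the maximum principle for $[w(t)]$ in Proposition 4. It replaces all the tools listed above and does not distinguish $b=0$ from $b>0$. The bounds (5), the uniformity in $b$ in (a), and the exponent in (c) strengthen the statements of [CL].

The idea of bounding the gradient of a conformal factor by Aleksandrov reflection comes from Ye [Y] on the Yamabe flow and Bartz, Struwe and Ye [BSY] on the Ricci flow on $S^2$; see also [CG]. From [CL] I take the comparison argument, which is localized here to caps, the barriers in Section 4, and the cylindrical variables and energy identity in Section 5. The lift to $\mathbb R^4$ is from [LL]. The iteration in Section 5 follows the scheme of Allard and Almgren [AA] for integrable Jacobi fields. All of these steps are proved below.

### Standard facts used

Besides linear Schauder theory and the Fredholm alternative [GT, Chapter 6], we use two classical facts.

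**(E) Elliptic regularity.** Let $\Omega\subset\mathbb R^n$ be open, with variable $Z$. Let $W\in H^1_{\rm loc}(\Omega\times S^2)$ be a weak solution of

$$\operatorname{div}_Z(e^W\nabla_ZW)+\Delta W=2\tag{6}$$

with $|W|\le K$. For $n=1$ this is equation (1). It is uniformly elliptic and in divergence form, so the De Giorgi–Nash and Schauder estimates apply [GT, Chapters 6 and 8]. Thus $W$ is smooth, and on each compact subset each derivative is bounded in terms of $K$. If $n=1$ and $W$ is $C^{2,\alpha}$ up to a boundary slice, then its $C^{2,\alpha}$ norm near that slice is bounded in terms of $K$, $\alpha$ and the $C^{2,\alpha}$ norm of its values on the slice.

**(C) Conformal maps.** The smooth solutions of $\Delta\ell+2e^\ell=2$ on $S^2$ are exactly the functions $\log J_\phi$, where $\phi$ is a conformal diffeomorphism of either orientation and $J_\phi>0$ is its area Jacobian. Indeed, a metric of curvature one on $S^2$ is isometric to the round metric. These functions are exactly the $\ell_a$.

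Write $w_\phi=w\circ\phi+\log J_\phi$, with $\phi$ acting on $x$ only. Since $\Delta(w\circ\phi)=J_\phi\,(\Delta w)\circ\phi$, fact (C) shows that $w_\phi$ solves (1) whenever $w$ does. Also $\oint e^{w_\phi}=\oint e^w$.

## 2. The maximum principle

We begin with a form of Kato's inequality. For $B=S^2$ it is the argument of [CL, Lemma 2.1].

**Lemma 3.** *Let $I$ be a bounded open interval, and let $B$ be an open spherical cap or all of $S^2$. Let $h,v\in C^2(I\times S^2)$ have the same sign at every point, and suppose that*

$$h_{tt}+\Delta v=0,\qquad v=0\ \text{ on }I\times\partial B.$$

*If $P(t)=\int_Bh_+(t)$ tends to $0$ at both ends of $I$, then $h\le0$ on $I\times B$.*

*Proof.* Choose smooth convex functions $\beta_\varepsilon$ with $\beta_\varepsilon=0$ on $(-\infty,0]$ and $\beta_\varepsilon'=1$ on $[\varepsilon,\infty)$. For each $t$,

$$\int_B\beta_\varepsilon'(v)h_{tt}=-\int_B\beta'_\varepsilon(v)\Delta v=\int_B\beta_\varepsilon''(v)|\nabla v|^2\ge0.$$

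Letting $\varepsilon\to0$ gives $\int_{B\cap\{h>0\}}h_{tt}\ge0$.

Next, $\frac{d^2}{dt^2}\int_B\beta_\varepsilon(h)\ge\int_B\beta_\varepsilon'(h)h_{tt}$. By dominated convergence, $P''\ge\int_{B\cap\{h>0\}}h_{tt}\ge0$ in the sense of distributions. So $P$ is convex and nonnegative, with limit $0$ at both ends. Hence $P=0$. ∎

To compare two solutions $w_1,w_2$ of (1), we take $h=e^{w_1}-e^{w_2}$ and $v=w_1-w_2$.

**Proposition 4.** *Let $w$ solve (1) on $(\tau,T)\times S^2$ and be continuous on the closure. Then*

$$[w(t)]\le\max\{[w(\tau)],[w(T)]\}\qquad(\tau\le t\le T).$$

*Proof.* Fix $R>0$. For $p\in\mathbb R^3$ with $|p|^2=1+R^2$, consider the inversion and the cap

$$\iota_p(x)=p+R^2\frac{x-p}{|x-p|^2},\qquad B_p=\{x\in S^2:|x-p|<R\}.$$

The power of $p$ with respect to $S^2$ is $R^2$. So $\iota_p$ exchanges the two points in which a line through $p$ meets $S^2$. It is a conformal map of $S^2$ with Jacobian $J=(R/|x-p|)^4$. On $\partial B_p$ we have $\iota_p(x)=x$ and $J=1$.

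Let $x\in B_p$, $y=\iota_p(x)$ and $r=|x-p|$. Then

$$|x-y|=\frac{R^2}r-r=2R\sinh\big(\tfrac14\log J(x)\big).$$

Hence, for any function $\zeta$,

$$\zeta(x)\le\zeta(y)+\log J(x)\iff\frac{4\sinh\big(\frac14(\zeta(x)-\zeta(y))\big)}{|x-y|}\le\frac2R.$$

Every ordered pair $x\neq y$ arises in this way: follow the ray from $y$ through $x$ until it reaches a point $p$ with $|p|^2=1+R^2$. Therefore

$$[\zeta]\le\frac2R\iff\zeta\le\zeta_{\iota_p}\text{ on }B_p\text{ for every }p\text{ with }|p|^2=1+R^2.\tag{7}$$

Suppose that $[w(\tau)]$ and $[w(T)]$ are at most $2/R$. For each $p$, the solutions $w$ and $w_{\iota_p}$ agree on $[\tau,T]\times\partial B_p$. By (7), $w\le w_{\iota_p}$ on $B_p$ at $t=\tau$ and at $t=T$. Lemma 3 gives this inequality for all $t$ in between. By (7) again, $[w(t)]\le2/R$. ∎

## 3. Proof of Theorem 1

**Uniqueness.** If $w_1,w_2$ solve (1)–(2), then $\oint|e^{w_1}-e^{w_2}|\to0$ at both ends of $(0,T)$. Lemma 3 with $B=S^2$ gives $w_1\le w_2$ and $w_2\le w_1$.

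**The estimate.** Let $m(t)=t(t+b)$, which is positive for $t>0$. For $0<\tau<T$ and $0\le\sigma\le1$, consider (1) on $[\tau,T]\times S^2$ with boundary values

$$w(\tau)=\log m(\tau),\qquad w(T)=\psi_\sigma:=\log\big(\sigma e^\psi+(1-\sigma)m(T)\big).\tag{8}$$

Let $w$ be a $C^{2,\alpha}$ solution. Since $\psi_\sigma$ is a 1-Lipschitz function of $\psi$, we have $[\psi_\sigma]\le[\psi]$. Proposition 4 gives $[w(t)]\le[\psi]$.

The function $\oint e^{w(t)}-m(t)$ is affine and vanishes at both ends, so it is zero. Thus $w(t)$ takes the value $\log m(t)$ somewhere on $S^2$. By (4), $w$ satisfies (5) on $[\tau,T]$.

**Existence.** Fix $\tau$, and let $\Sigma$ be the set of $\sigma\in[0,1]$ for which (1), (8) has a $C^{2,\alpha}$ solution. It contains $0$, with $w=\log m$. It is closed by (5), (E) and the Arzelà–Ascoli theorem.

The linearized operator is $v\mapsto(e^wv)_{tt}+\Delta v$, with zero Dirichlet data. It is injective, by Lemma 3 applied to $\pm(e^wv,v)$. By the Fredholm alternative it is an isomorphism onto $C^{0,\alpha}$. The implicit function theorem shows that $\Sigma$ is open. Hence $1\in\Sigma$.

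Take $\sigma=1$ and let $\tau\to0$. The bounds (5) do not depend on $\tau$. By (E), a subsequence converges in $C^2_{\rm loc}((0,T]\times S^2)$ to a solution of (1) that has the stated regularity and satisfies (2) and (5). ∎

This completes the proof of the main theorem of [CL]. The rest of the paper proves the refinements.

## 4. Proof of Theorem 2(a) and (b)

**(a)** Let $\rho=\frac14e^{-M/2}$. The logarithm of a positive monic quadratic in $t$ solves (1). So Lemma 3, with $B=S^2$, gives

$$e^w\le t^2+2e^Mt\ \text{ on }(0,\tfrac12],\qquad e^w\ge(t-\tfrac12+\rho)^2\ \text{ on }(\tfrac12-\rho,\tfrac12].$$

Thus $|w|\le C(M)$ for $t\ge\frac12-\frac\rho2$. Put $t_1=\frac12-\frac\rho4$. By (E) and (4), $[w(t_1)]\le C(M)$.

Theorem 1 with $T=t_1$ gives $|w-\log m|\le C(M)$ for $t\le t_1$. For $t\geq t_1$, both $w$ and $\log m$ are bounded in terms of $M$, since $0\le b\le2e^M$. The $C^{2,\alpha}$ bound now follows from (E). ∎

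**(b)** For $Z\in\mathbb R^4$ with $0<|Z|<\sqrt2$, put $t=|Z|^2/4$ and $W(Z,x)=w(t,x)-\log t$. By (a), $|W|\le C(M,b)$. On radial functions $\Delta_Z=t\partial_t^2+2\partial_t$, so $\Delta_Ze^W=(te^W)_{tt}$. Hence $W$ solves (6) for $Z\ne0$.

The set $Z=0$ is removable. Let $D$ denote the full gradient, and let $\chi(Z)$ be smooth with compact support in the punctured ball. Testing (6) with $\chi^2e^W$ and using the Cauchy–Schwarz inequality gives

$$\int\chi^2|DW|^2\le C\int(\chi^2+|D\chi|^2).$$

In $\mathbb R^4$ there are cutoffs $\chi_r$, equal to $0$ for $|Z|\le r$ and to $1$ for $|Z|\ge2r$, with $\int|D\chi_r|^2=O(r^2)$. Using them above shows that $DW$ is square integrable near $Z=0$. Multiplying test functions by $\chi_r$ and letting $r\to0$ then shows that $W$ is an $H^1_{\rm loc}$ weak solution across $Z=0$. By (E), $W$ is smooth, and each derivative is bounded on $|Z|\le1$ in terms of $M$ and $b$.

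The function $G(r,x)=W(re_1,x)$ is smooth and even in $r$. So is

$$\partial_tG=\frac2r\,G_r=2\int_0^1G_{rr}(\theta r,x)\,d\theta.$$

By induction, every $\partial_t^j\nabla^k(w-\log t)$ extends continuously to $t=0$ and obeys the stated bound. Regularity at $t=\frac12$ is part of Theorem 1. ∎

## 5. Proof of Theorem 2(c)

Let $b=0$. Put $s=-\log t\ge\log2$, $z=w-2\log t$ and $u=e^z$. Then

$$u_{ss}-3u_s+2(u-1)+\Delta z=0,\qquad\oint u=1.\tag{9}$$

By (a), $|z|\le C(M)$. By (C), the solutions of (9) independent of $s$ are $z=\ell_a$.

If a solution of (9) satisfies $|z|\le K$ on $Q=[s-\frac14,s+\frac14]\times S^2$, then

$$|\partial_s^j\nabla^kz(s)|\le C(j,k,K)\sup_Q|z|.\tag{10}$$

To see this, translate so that $s=0$. Fact (E), applied to the corresponding $w$, bounds all derivatives of $z$ on a smaller cylinder. Then (10) is the Schauder estimate for the homogeneous linear equation $(\partial_s^2-3\partial_s+2)(\gamma z)+\Delta z=0$, where $\gamma=\int_0^1e^{\theta z}d\theta$. In particular, each derivative of our solution is bounded in terms of $M$ for $s\ge1$.

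We measure the distance to the stationary solutions by

$$d(s)=\min_{a\in\mathbb R^3}\ \sup_{[s,\infty)\times S^2}|z-\ell_a|.$$

The minimum exists because $\|\ell_a\|_\infty\to\infty$ as $|a|\to\infty$. The function $d$ is nonincreasing and at most $C(M)$. The maps $\ell\mapsto\ell_\phi$ permute the $\ell_a$ transitively, and $z_\phi-(\ell_a)_\phi=(z-\ell_a)\circ\phi$. So $d$ is unchanged when $z$ is replaced by $z_\phi$.

### Step 1. One slice controls all later slices

Given $c\in\mathbb R^3$, choose $\phi$ with $(\ell_c)_\phi=0$. Then $z_\phi=(z-\ell_c)\circ\phi$, and $\phi$ stretches lengths by $J_\phi^{1/2}=e^{-(\ell_c\circ\phi)/2}\le1+2|c|$.

Theorem 1, applied to $w_\phi$ with $T=e^{-s}$, gives $|z_\phi|\le2[z_\phi(s)]$ on $[s,\infty)\times S^2$. By (4),

$$d(s)\le4\sinh\Big((1+2|c|)\,\|\nabla(z(s)-\ell_c)\|_\infty\Big).\tag{11}$$

### Step 2. The distance becomes small, uniformly in the data

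We claim that for each $\eta>0$ there is $s_*=s_*(\eta,M)\geq 1$ with $d(s_*)\le\eta$.

On each slice define $f$ by $-\Delta f=u-1$ and $\oint f=0$. Multiplying (9) by $f_s$ and integrating by parts gives

$$\frac d{ds}\oint\Big(\tfrac12|\nabla f_s|^2+|\nabla f|^2-uz\Big)=3\oint|\nabla f_s|^2.$$

The integral on the left is bounded in terms of $M$ for $s\ge1$. Hence $\int_1^\infty\oint|\nabla f_s|^2\,ds\le C(M)$.

If the claim fails, there are solutions $z_n$, with data bounded by $M$, such that $d_n(n)>\eta$. Choose $s_n\in\{1,\dots,n\}$ with

$$\int_{s_n}^{s_n+1}\oint|\nabla\partial_sf_n|^2\,ds\le\frac{C(M)}n.$$

By (10), a subsequence of $z_n(s_n+\cdot)$ converges smoothly on $[0,1]\times S^2$. The limit solves (9) and has $u_s=-\Delta f_s=0$, so it is some $\ell_c$. Now (11) gives $d_n(n)\le d_n(s_n)\to0$, a contradiction.

### Step 3. Linearization

Decompose $z=c_0(s)+2c(s)\cdot x+z^\perp$, where $z^\perp$ consists of the spherical harmonics of degree at least two. On $H^3(S^2)\subset C^1(S^2)$ use the Hilbert norm $\|\zeta\|=\|(1-\Delta)^{3/2}\zeta\|_{L^2}$. For $s\ge2$ put

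$$y(s)=\|z^\perp(s)\|,\qquad N(s)=\sup_{[s-1,\infty)\times S^2}|z|.$$

We claim that, wherever $N\le1$, the following hold with an absolute constant $C_0$:

$$y\le C_0N,\qquad d\le C_0(y+N^2),\tag{12}$$

$$y''-3y'-4y\ge-C_0N^2\quad\text{if }y>0.\tag{13}$$

The first inequality in (12) follows from (10). The second follows from (11) with $c=c(s)$, because $|c|\le CN$ and $\ell_c=2c\cdot x+O(|c|^2)$ in $C^1$.

For (13), rewrite (9) as

$$z_{ss}-3z_s=(-\Delta-2)z+F,\qquad F=-(\partial_s^2-3\partial_s+2)(e^z-1-z).$$

By (10), $\|F\|\le CN^2$. On harmonics of degree at least two, $-\Delta-2\ge4$. Since $|y'|\le\|z_s^\perp\|$, we obtain

$$y(y''-3y')\ge\langle z^\perp,z^\perp_{ss}-3z^\perp_s\rangle\ge4y^2-y\|F\|,$$

which is (13).

Inequality (13) gives a comparison principle. Suppose that $N(s_1)\le1$, and that $\bar y\ge0$ satisfies

$$\bar y''-3\bar y'-4\bar y\le-C_0N^2\ \text{ on }[s_1,\infty),\qquad\bar y(s_1)\ge y(s_1).\tag{14}$$

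Then $y\le\bar y$ on $[s_1,\infty)$. Otherwise, since $y$ is bounded, $y-\bar y-\kappa e^{4s}$ would have a positive interior maximum for small $\kappa>0$. This contradicts (13) and (14).

### Step 4. Convergence

Suppose that $s_0\ge1$ and $\varepsilon:=d(s_0)\le1$. To estimate $d$, we may replace $z$ by some $z_\phi$ and assume that $|z|\le\varepsilon$ for $s\ge s_0$. For a large absolute constant $A$, the function $\bar y=A(\varepsilon e^{s_0-s}+\varepsilon^2)$ satisfies (14) with $s_1=s_0+1$. By (12), there is an absolute constant $C_1$ such that

$$d(s_0+L)\le C_1\big(e^{-L}+d(s_0)\big)\,d(s_0)\qquad\text{for all }L\ge1.$$

Fix $L\geq 1$ with $2C_1e^{-L}\le e^{-3L/4}$, and take $s_*$ from Step 2 with $\eta=e^{-L}$. By induction, $d(s_*+nL)\le\eta\, e^{-3nL/4}$. Therefore $d(s)\le C(M)e^{-3s/4}$.

For $s'\ge s$ we have $|z(s')-z(s)|\le2d(s)$. So $z(s)$ converges uniformly. Its limit lies in the closed family $\{\ell_a\}$, and

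$$|z(s)-\ell_a|\le2d(s).\tag{15}$$

The parameter $a$ is unique because $a\mapsto\ell_a$ is injective. Since $|z|\le C(M)$, we also have $|a|\le C(M)$.

### Step 5. The exponent 1

Replace $z$ by $z_\phi$, where $(\ell_a)_\phi=0$. Since $|a|\le C(M)$, the map $\phi$ lies in a compact set of conformal maps depending only on $M$. So it suffices to prove the estimates when $a=0$.

By (15), $N(s)\le C(M)e^{-3s/4}$. Choose $s_1=s_1(M)\ge2$ with $N(s_1)\le1$. The function $\bar y=A(2e^{-s}-e^{-3s/2})$ satisfies

$$\bar y\ge Ae^{-s},\qquad\bar y''-3\bar y'-4\bar y=-\tfrac{11}4Ae^{-3s/2}.$$

So (14) holds for large $A=A(M)$, and (12) gives $d(s)\le C(M)e^{-s}$ for $s\geq s_1$. As $d\le C(M)$, this bound holds for all $s\geq\log2$. By (15) and (10),

$$|\partial_s^j\nabla^kz|\le C(j,k,M)\,e^{-s}\qquad(s\ge1).$$

Finally, $e^{-s}=t$, the operator $t^j\partial_t^j$ is a polynomial in $\partial_s$ with constant coefficients, and $t\le\frac14$ implies $s\ge1$. This proves (c). ∎
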